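\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ca}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathbb F}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{Integral Magri Scheme And Finite-Mode Liouville Integrability Of The Fifth-Order Mikhailov-Novikov-Wang System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symplectic-Hamiltonian scheme of the fifth-order Mikhailov-Novikov-Wang system is shown to be defined over $\mathbb Z[1/6]$. Modulo every prime $p\ge5$ the hierarchy is closed under $p$-th powers, and its reduction to any finite group of Fourier modes is Liouville integrable. For almost all $p$ these two properties hold for every Drinfeld-Sokolov hierarchy.
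\end{abstract}

A compatible pair of a Hamiltonian operator $K$ and a symplectic operator $J$ turns a few seed densities into an infinite hierarchy of commuting flows through the Magri scheme \cite{mag,MM}
\[
X_j=KG_j,\qquad G_{j+N}=JX_j,\qquad G_j=\delta\rho_j .
\]
Such a scheme is often taken as the definition of complete integrability, but it leaves two questions open. Every step contains an integration, which may create new denominators, so the ring over which the hierarchy is defined is unknown. Also, an infinite list of integrals need not be complete in the sense of Liouville. We answer the first question for the system below. The answer yields finite-dimensional reductions on which the integrals can be counted, and we prove that they are complete there.

Mikhailov, Novikov and Wang \cite{MNW} found two fifth-order systems with higher symmetries. Voj\v c\'ak \cite{V} gave a symplectic-Hamiltonian pair for the first one. The second (MNW) system, in the variables of \cite{T}, is
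\begin{equation}\label{uv}
\begin{aligned}
u_t={}&u_5+\tfrac52v_5+6u_3u+18u_3v+12v_3u+42v_3v+12u_2u_1+24u_2v_1\\
&+21v_2u_1+42v_2v_1+\tfrac{54}5u_1u^2+\tfrac{108}5u_1uv-18u_1v^2\\
&+\tfrac{72}5v_1u^2-\tfrac{72}5v_1uv-144v_1v^2,\\
v_t={}&\tfrac54u_5+\tfrac72v_5+3u_3u+6v_3u-6v_3v+\tfrac32u_2u_1-6u_2v_1-3v_2u_1\\
&-33v_2v_1+\tfrac{36}5u_1v^2-\tfrac{18}5v_1u^2-\tfrac{36}5v_1uv+\tfrac{126}5v_1v^2 .
\end{aligned}
\end{equation}
Subscripts on fields denote powers of the total $x$-derivative $D$. Talati \cite{T} gave a third-order Hamiltonian operator and a ninth-order symplectic operator for (\ref{uv}). Recently Mikhailov, Novikov and Wang \cite{MNW2} related the $S$-integrable fifth-order systems of this class to the Drinfeld-Sokolov hierarchies \cite{DS} of types $G_2^{(1)}$ and $D_4^{(3)}$. Recursion operators for the modified $D_4^{(3)}$ hierarchy are studied in \cite{Ger}. All this work is in characteristic zero.

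The denominator $5$ in (\ref{uv}) comes from the choice of variables. With $U=\frac35(u+2v)$ and $V=\frac35(u-2v)$ the system becomes
\begin{equation}\label{UV}
\begin{aligned}
8U_t={}&33U_5-5V_5+(135U+25V)U_3+5(U-V)V_3+75(U_1+V_1)U_2\\
&+(65U_1-15V_1)V_2+(15U^2+150UV-5V^2)U_1+(100U^2-20UV)V_1,\\
8V_t={}&-15U_5+3V_5+15(U-V)(5U_3-V_3)+15(3U_1-V_1)(5U_2-V_2)\\
&+(300UV-60V^2)U_1+(75U^2-90UV+15V^2)V_1 .
\end{aligned}
\end{equation}
The Hamiltonian operator of \cite{T} is now a constant multiple of
\begin{equation}\label{K}
K=\begin{pmatrix}D^3+4UD+2U_1&0\\0&3(D^3+4VD+2V_1)\end{pmatrix}.
\end{equation}
Give $U,V$ weight $2$ and $D$ weight $1$. The first two conserved densities are
\begin{align*}
\rho_1&=\tfrac16(3U+V),\\
\rho_5&=\tfrac1{48}\big[(3U+V)^3-24U(U-V)^2-3(33U_1^2-10U_1V_1+V_1^2)\big].
\end{align*}
Here $K\delta\rho_1$ is the $x$-translation and $K\delta\rho_5$ is (\ref{UV}).

Let $\F$ be a field of characteristic $p\ge5$ and let $\Gamma\subset\F$ be an additive subgroup of finite order $q>1$. The group algebra $\F[\Gamma]$ has a basis of symbols $\mathrm e^{ax}$, $a\in\Gamma$. Put $D\mathrm e^{ax}=a\mathrm e^{ax}$ and let $\int$ be the constant term. The substitution
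\[
U=\sum_{a\in\Gamma}\hat U(a)\mathrm e^{ax},\qquad V=\sum_{a\in\Gamma}\hat V(a)\mathrm e^{ax}
\]
turns (\ref{UV}) into a closed system of $2q$ ordinary differential equations. The operator $K$ becomes the Virasoro bracket
\begin{equation}\label{vir}
\{\hat U(a),\hat U(b)\}=2(a-b)\hat U(a+b)+a^3\delta_{a+b,0}
\end{equation}
of the Witt-Zassenhaus algebra. The $\hat V(a)$ have three times this bracket and commute with the $\hat U(b)$. Conservation laws do not descend to $\F[\Gamma]$ automatically. For example, $U^{p-1}U_1$ is a total derivative over $\mathbb Q$, but its integral is $1$ for $\Gamma=\F_p$ and $U=\mathrm e^x$.

\head{Theorem 1:} \emph{Let $R=\mathbb Z[1/6]$. The densities $\rho_1,\rho_5$ extend to a sequence $\rho_j$, indexed by the positive integers prime to $6$, of differential polynomials of weight $j+1$ with coefficients in $R$. Put $G_j=\delta\rho_j$ and $X_j=KG_j$, and let $\partial_j$ be the evolutionary derivation defined by $X_j$. The $\partial_j$ commute, none of them vanishes modulo a prime $p\ge5$, and the following hold.}

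\emph{{\rm(a)} There is a ninth-order operator
\[
J=J_{\rm loc}+\sum_{i=1,5,7,11}\gamma_i\,G_iD^{-1}G_{12-i}^{T},\qquad\gamma_i\in R^\times,
\]
with $J_{\rm loc}$ a differential operator over $R$, such that all $J(KJ)^n$, $n\ge0$, are symplectic and $JX_j=G_{j+12}$ for all $j$. Every primitive taken in this recursion has coefficients in $R$.}

\emph{{\rm(b)} For every prime $p\ge5$ and every $j$ there is $\gamma\in\F_p^\times$ with
\[
(\partial_j)^p\equiv\gamma\,\partial_{pj}\pmod p .
\]
In particular, all nonlinear terms of the symmetry of prime order $p$ have coefficients divisible by $p$.}

\emph{{\rm(c)} For every $p\ge5$ and every $\Gamma$, the system {\rm(\ref{UV})} on the $2q$-dimensional space $\F[\Gamma]^2$ is Liouville integrable. The bracket has generic rank $2(q-1)$, the polynomials $\int\rho_j$ are in involution, and $q+1$ of them have generically independent differentials.}

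\head{Theorem 2:} \emph{Consider the Drinfeld-Sokolov hierarchy of any affine Lie algebra with $\ell+1$ nodes, twisted or not, and any marked vertex. For all but finitely many primes $p$, its flows and Hamiltonians reduce to any algebraically closed field $\F$ of characteristic $p$. The $p$-th power of a flow of exponent $j$ is a flow of exponent $pj$. For every $\Gamma\subset\F$ the bracket on $\F[\Gamma]^\ell$ has generic rank $\ell(q-1)$, the Hamiltonians are in involution, and $\ell(q+1)/2$ of them have generically independent differentials.}

\medskip
Over $\mathbb Q$, part (a) is the Magri scheme of \cite{T}. Our $J$ has the same order and the same form of nonlocal tail as the operator printed there, but we construct it independently. To our knowledge the coefficient ring in (a), parts (b) and (c), and Theorem 2 are new.

The dressing method used below is that of \cite{DS}, and deriving recursion operators from a Lax operator is a standard idea \cite{GKS,Ger}. The proof of (b) is a $p$-curvature argument. Its scalar prototype is the identity $(z^j)^p=z^{pj}$ for the multiplication operators on the Sato Grassmannian, which was studied $p$-adically and over arbitrary fields in \cite{And,AMP}. Other uses of characteristic $p$ in integrable systems appear in \cite{EV,JR}. The reductions in (c) are in the spirit of Zeitlin's finite-mode models of ideal fluids \cite{Z}.

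We prove both theorems together, using the following facts from \cite{DS,Kac}. Let $N$ be the Coxeter number of the affine algebra times the order of its twist. The underlying simple Lie algebra has the principal grading $\g=\bigoplus_{j\in\mathbb Z/N}\g_j$. The subalgebra $\h=\g_0$ is abelian of dimension $\ell$. The spaces $\g_1$ and $\g_{-1}$ have bases $e_i$ and $f_i$, $0\le i\le\ell$, of weights $\alpha_i$ and $-\alpha_i$, with $[e_i,f_k]=\delta_{ik}h_i$ and $\alpha_i(h_i)=2$. The element $\Lambda=\sum e_i$ is regular semisimple. Its centralizer $\ca$ is graded, $\ca_0=0$, and $\m=[\Lambda,\g]$ has dimension $\ell N$. For $D_4^{(3)}$ we have $\ell=2$ and $N=12$, and $\ca$ is the sum of four lines $\ca_1,\ca_5,\ca_7,\ca_{11}$.

Invert finitely many primes, including the divisors of $6N$, in the integers of a suitable number field. This gives a ring $R$ and a graded $R$-form of $\g$, again written $\g$, which contains the $e_i,f_i$ and has the following property.

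\medskip\noindent{\bf(H)} $\g$ is the Lie algebra of a smooth group scheme $G\subset\operatorname{Aut}\g$ over $R$, its Killing form is perfect, $\g=\ca\oplus\m$, and $\ad\Lambda$ is invertible on $\m$.

\head{Lemma 1:} \emph{For $D_4^{(3)}$ one can take $R=\mathbb Z[1/6]$.}

\head{Proof.} Start from the Chevalley form of $\mathfrak{so}_8$ over $R[\omega]$, where $\omega$ is a primitive cube root of unity. Its simple roots are $\varepsilon_1-\varepsilon_2$, $\varepsilon_2-\varepsilon_3$, $\varepsilon_3\pm\varepsilon_4$, and its Killing form is perfect. Let $\tau$ be the triality. A vector of height $k$ with $\tau$-eigenvalue $\omega^{-n}$ has degree $k+4n$ modulo $12$. Let $e_2$ be the root vector of the central node and $e_1$ the sum of the three outer ones. Let $e_0=E+\omega\tau E+\omega^2\tau^2E$, where $E$ has root $-\varepsilon_2-\varepsilon_3$. Complex conjugation, composed with the exchange of the nodes $\varepsilon_3\pm\varepsilon_4$, preserves the grading and the generators. Since $R[\omega]$ is \'etale over $R$, the algebra and its adjoint group descend to $R$.

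In the vector representation $\Lambda$ is a combination of the root vectors of
\[
\varepsilon_1-\varepsilon_2,\quad\varepsilon_2-\varepsilon_3,\quad\varepsilon_3\pm\varepsilon_4,\quad-\varepsilon_2-\varepsilon_3,\quad-\varepsilon_1\pm\varepsilon_4 .
\]
Its Pfaffian has exactly two terms and equals $\pm\omega\pm\omega^2$, which is a unit. So the product of the eigenvalues of $\Lambda$ is a unit.

Let $\zeta$ be a primitive twelfth root of unity. The grading automorphism acts on $\ca$ with the twelfth cyclotomic polynomial as characteristic polynomial. This polynomial is irreducible, so the orbit of any root $\beta$ of $\ca$ has rank four. Four independent roots of $D_4$ span a sublattice of index at most $2$ in the root lattice. Hence every eigenvalue of $\Lambda$ lies in $\mathbb Z[\frac12,\zeta]\,\beta(\Lambda)$. The algebraic integer $\beta(\Lambda)$ therefore divides a unit. The characteristic polynomial of $\ad\Lambda$ is thus $t^4\chi(t)$ with $\chi(0)\in R^\times$, which gives (H).\fin

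Let $\phi$ be an $\h$-valued field and
\[
L=D+z\Lambda+\phi ,
\]
with $z$ and $\phi$ of weight $1$. We write $[z^k]$ for the coefficient of $z^k$. The Hamiltonian operator on $\phi$ is $D$, taken with respect to a unit multiple $(\cdot|\cdot)$ of the Killing form. For each marked vertex, \cite{DS} provides a polynomial gauge transformation $g=1+O(z^{-1})$, equal to $1$ at $\phi=0$, with
\[
L^c=gLg^{-1}=D+z\Lambda+Fw .
\]
Here $F$ is a constant linear map into $z^{-1}\g[z^{-1}]$, and the $\ell$ fields $w$ of the hierarchy are homogeneous differential polynomials in $\phi$. If $M$ is the Fr\'echet derivative of this Miura map, then $K=MDM^\dagger$ is a differential operator in $w$. The derivative-free parts of the $w$ are basic invariants of the Weyl group of the unmarked nodes, so their Jacobian is nonzero.

We enlarge $R$ so that $g$, $F$ and $K$ are defined over it and this Jacobian is nonzero modulo every prime. The Miura substitution is then injective modulo every prime, since the terms with the fewest derivatives in the $D^nw$ are algebraically independent.

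For the middle vertex of $D_4^{(3)}$ no enlargement is needed. Write $\phi=(rh_0+sh_2)/2$, so that $\alpha_0(\phi)=r$, $\alpha_2(\phi)=s$ and $\alpha_1(\phi)=-(r+s)/2$. In every type we have
\begin{equation}\label{sl2}
e^{tf_i}Le^{-tf_i}=L-zt\,h_i+\big(t\alpha_i(\phi)-zt^2-Dt\big)f_i .
\end{equation}
So we may take $g=\exp\big((rf_0+sf_2)/2z\big)$, and then
\[
Fw=-z^{-1}(Uf_0+Vf_2),\qquad U=\tfrac12r_1-\tfrac14r^2,\qquad V=\tfrac12s_1-\tfrac14s^2 .
\]
Normalize $(\alpha_0|\alpha_0)=-4$, so that $(\alpha_2|\alpha_2)=-12$. The identity $(D-r)D(D+r)=D^3+4UD+2U_1$ shows that $MDM^\dagger$ is (\ref{K}).

In every type, (\ref{sl2}) with constant $\phi$ and $t=\alpha_i(\phi)/z$ also shows that $z\Lambda+\phi$ is conjugate to $z\Lambda+\phi-\alpha_i(\phi)h_i$. Invariant polynomials of $z\Lambda+\phi$ are therefore Weyl invariant functions of $\phi$.

We now carry out the dressing over $R$. Let $Y\in\g$ have coefficients in a commutative $R$-algebra. Since $G$ is smooth, there is a formal loop in $G$ of the form $1+z^{-k-1}Y+\cdots$. Conjugation by it changes $[z^{-k}]L^c$ by $[\Lambda,Y]$ and does not affect higher powers of $z$. By (H) and induction there is $S=1+O(z^{-1})$, whose coefficients are differential polynomials in $w$ over $R$, with
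\[
S^{-1}L^cS=T^{-1}LT=D+z\Lambda+y,\qquad T=g^{-1}S,
\]
where $y=O(z^{-1})$ is $\ca$-valued. We may assume $S=1$ at $w=0$. Put $\nabla=D+\ad(z\Lambda+y)$. It acts on $\ca$ as $D$. On $\m$ it has an inverse, a series in $z^{-1}$ whose coefficients are differential operators over $R$.

For $c\in\ca_j$ with $j>0$, set
\[
f=cz^j,\qquad Q_f=T(f),\qquad B_f=(Q_f)_{\ge0},\qquad\rho_f=[z^0](f|y),
\]
where $T$ acts by the adjoint action and $(\cdot)_{\ge0}$ is the polynomial part in $z$. We extend these definitions linearly in $f$. Then $[L,Q_f]=0$. In characteristic zero a solution of this equation is $T$ applied to a constant series in $\ca$, so it is determined by its value at $\phi=0$. Hence $Q_f$ is homogeneous and $[z^k]Q_f\in\g_k$.

For a variation $\delta$ put $\theta=T^{-1}\delta T$. Then $\delta\phi=T(\delta y-\nabla\theta)$, and so
\begin{equation}\label{grad}
(Q_f|\delta\phi)=(f|\delta y)-D(f|\theta).
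\end{equation}
Thus the gradient of $\int\rho_f$ with respect to $\phi$ is $[z^0]Q_f=B_f(0)$. In the same way its gradient with respect to $w$ is $[z^0]F^\dagger S(f)$. Comparing powers of $z$ in $[L,Q_f]=0$ shows that the Hamiltonian flow of $\rho_f$ is
\begin{equation}\label{flow}
\partial_f\phi=DB_f(0)=[L,B_f]=-[L,(Q_f)_{<0}] .
\end{equation}
So $\partial_f+B_f$ commutes with $L$. Moreover
\begin{equation}\label{dress}
T^{-1}(\partial_f+B_f)T=\partial_f+f+y_f,\qquad y_f=O(z^{-1}).
\end{equation}
The right side commutes with $D+z\Lambda+y$. The $\m$-component of this condition says that $y_f$ is $\ca$-valued. The $\ca$-component is
\begin{equation}\label{cons}
\partial_fy=Dy_f .
\end{equation}
Hence the $\int\rho_f$ are in involution, with fluxes over $R$, and the flows commute. The gradients and flows are homogeneous, so we may replace $\rho_f$ by its component of weight $j+1$. These are the Drinfeld-Sokolov flows and Hamiltonians, now defined over $R$. For $f=z\Lambda$ we get $B_f=z\Lambda+\phi$ and $\partial_f=D$.

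From now on $\F$ is an algebraically closed field of characteristic $p$ with a homomorphism $R\to\F$, and we use the same letters for objects over $\F$. Passing to the algebraic closure does not affect Theorem 1(c). If $0\ne c\in\ca$, then $\ad c$ is not nilpotent. Otherwise $c$ would be orthogonal to the abelian algebra $\ca$, on which the Killing form is nondegenerate.

\head{Lemma 2:} \emph{Let $\bar\phi\in\h$ be constant, $A(z)=z\Lambda+\bar\phi$, and let $\bar B_f$ be $B_f$ at $\phi=\bar\phi$. Suppose that $E\ne0$ satisfies
\[
[A(z_0),E]=aE,\qquad[\bar B_f(z_0),E]=\nu E,
\]
and that $a$ is not an eigenvalue of $\ad\bar\phi$. Then $l=(E|\cdot)$ is nonzero on $\h$. On perturbations proportional to $\mathrm e^{ax}$, the linearization of $\partial_f$ at $\bar\phi$ satisfies $\partial_fl=\nu l$. In particular, the flow of $f=cz^j\ne0$ has a nonzero linear part.}

\head{Proof.} The graded components of $E$ obey $(a-\ad\bar\phi)E_k=z_0[\Lambda,E_{k-1}]$. If $E_0=0$, all of them vanish. So $l\neq0$ on $\h$. The linearization of (\ref{flow}) is
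\[
\partial_f\delta\phi=(a+\ad A)\delta B_f+[\delta\phi,\bar B_f].
\]
Pair it with $E$ at $z=z_0$. The first term drops out and the second gives $\nu l(\delta\phi)$. For the last claim take $\bar\phi=0$ and $z_0=1$, and let $E\in\m$ be a common eigenvector of $\ca$ with $[c,E]\ne0$.\fin

For $D_4^{(3)}$ put $c_1=\Lambda$, choose generators $c_5,c_7,c_{11}$ of the $R$-modules $\ca_5,\ca_7,\ca_{11}$, and put $c_{j+12}=c_j$. Define $\rho_j$ and $\partial_j$ by $f=c_jz^j$. For $j=1$ this gives $\frac12(\phi|\phi)$, which is the density $\rho_1$ above up to a total derivative. The operator $M=\frac12\operatorname{diag}(D-r,D-s)$ is injective on differential polynomials modulo $p$, as the terms of highest degree show. So $X_j$ is nonzero modulo $p$ by Lemma 2.

The next lemma rederives the link with $D_4^{(3)}$ from \cite{MNW2}, since we need its exact normalization. The condition used in the proof is the screening condition of \cite{FF}.

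\head{Lemma 3:} \emph{The generator $c_5$ can be chosen so that $\partial_5$ is the system {\rm(\ref{UV})}.}

\head{Proof.} At constant $\phi$, the series $y$ is determined by the invariant polynomials of $z\Lambda+\phi$, because $\Lambda$ is regular semisimple. So the derivative-free part $P$ of the weight six density is invariant under the Weyl group of $G_2$. At constants $U=-r^2/4$ and $V=-s^2/4$, and the short roots are $\pm r$ and $(\pm r\pm s)/2$. Up to total derivatives the density is therefore
\[
\kappa_1U_1^2+2\kappa_2U_1V_1+\kappa_3V_1^2+P,\qquad P=\kappa_4(3U+V)^3+\kappa_5U(U-V)^2 .
\]
Let $(G_U,G_V)$ be its gradient. Then
\[
\alpha_1([z^0]Q_f)=-(D+r)G_U-3(D+s)G_V .
\]
The $e_1$-component of $[z^1][L,Q_f]=0$ says that this lies in the image of $D-\frac12(r+s)$. Equivalently,
\[
\mathcal E:=(3r+s)G_U+3(r+3s)G_V=\big(D-\tfrac12(r+s)\big)\chi
\]
for a differential polynomial $\chi$. Linearize at constant $r,s$ on the perturbation $(\delta r,\delta s)\mathrm e^{\xi x}$ with $\xi=(r+s)/2$. The term with $\delta\chi$ disappears, and we get
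\begin{equation}\label{scr}
\delta\mathcal E=\frac{\delta r+\delta s}{r+s}\,\mathcal E,\qquad\text{where}\quad\delta U=\frac{s-r}4\delta r,\quad\delta V=\frac{r-s}4\delta s .
\end{equation}
For $(\delta r,\delta s)=(1,-1)$ this reads
\begin{align*}
0={}&2P_U-6P_V+\tfrac14(s-r)(3r+s)\big(P_{UU}+P_{UV}-2\xi^2(\kappa_1+\kappa_2)\big)\\
&+\tfrac34(s-r)(r+3s)\big(P_{UV}+P_{VV}-2\xi^2(\kappa_2+\kappa_3)\big).
\end{align*}
Divide by $(s^2-r^2)/4$ and collect the coefficients of $(s+r)^2$, $s^2-r^2$ and $(s-r)^2$. This gives
\begin{gather*}
\kappa_1+4\kappa_2+3\kappa_3+72\kappa_4+\kappa_5=0,\\
\kappa_1-2\kappa_2-3\kappa_3+144\kappa_4+\kappa_5=0,\qquad24\kappa_4+\kappa_5=0 .
\end{gather*}
For $(r,s)=(0,2)$ and $(\delta r,\delta s)=(1,0)$, equation (\ref{scr}) is
\[
-2\kappa_1-18\kappa_2-180\kappa_4-11\kappa_5=36\kappa_4+\kappa_5 .
\]
The four equations give $(\kappa_1,\dots,\kappa_5)=\kappa_4(-99,15,-3,1,-24)$. So the flow is $48\kappa_4$ times (\ref{UV}). The number $\kappa_4$ is the coefficient of $V^3$, so it lies in $R$. By Lemma 2 no prime $p\ge5$ divides it. Hence it is a unit, and we rescale $c_5$.\fin

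\head{Proof of Theorem 1(a).} Let $\mathcal L=\ad L$. It has the inverse $\mathcal G=T\nabla^{-1}T^{-1}$ among series in $z^{-1}$ with pseudodifferential coefficients. Similarly $\ad L^c$ has the inverse $\mathcal G^c=S\nabla^{-1}S^{-1}=g\mathcal Gg^{-1}$. Define
\begin{equation}\label{J}
J_n=-[z^{-12n}]\,F^\dagger\mathcal G^cF,\qquad J=J_1 .
\end{equation}
These operators are skew-adjoint, and $J$ has weight $9$. The $\m$-block of $\nabla^{-1}$ contributes a differential operator over $R$. For the $\ca$-block we use
\[
F^\dagger S(c_i)=\sum_{j\equiv i\ (12)}G_jz^{-j}.
\]
It contributes the stated tail, with $\gamma_i=-(c_i|c_{12-i})^{-1}$. These numbers are units by (H).

Let $\iota:\h\to\g$ be the inclusion, and let $\Theta\,\delta\phi=(\delta r\,f_0+\delta s\,f_2)/2z$. Varying $L^c=gLg^{-1}$ gives
\begin{equation}\label{FM}
FM=g(\iota-\mathcal L\Theta).
\end{equation}
For $f=c_jz^j$, equations (\ref{flow}) and (\ref{FM}) give
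\[
FX_j=-[L^c,Z],\qquad Z=g\big((Q_f)_{<0}+\Theta\,\partial_f\phi\big).
\]
The series $Z$ is defined over $R$ and vanishes at $\phi=0$. Hence $\mathcal G^cFX_j=-Z$, where primitives are taken without constant term. Since $(\ad f_0)^4=(\ad f_2)^3=0$, the difference $Z-S(f)$ contains no power of $z$ below $z^{-6}$. Therefore
\[
JX_j=[z^{-12}]F^\dagger S(f)=G_{j+12}.
\]
As $X_{13}=KJX_1$ has a nonzero linear part, $J$ has order exactly $9$.

The primitives used here are the $\ca$-components of $-S^{-1}Z$, so they are differential polynomials in $\phi$ over $R$. They are also differential polynomials in $U,V$ over $\mathbb Q$. Indeed, their derivatives are such polynomials, and these have zero gradient in $U,V$ because $M^\dagger$ is injective. The Miura substitution is injective modulo each $p\ge5$, so their coefficients in $U,V$ lie in $R$.

Next, (\ref{FM}) shows that $M^\dagger F^\dagger\mathcal G^cFM$ and $\iota^\dagger\mathcal G\iota$ differ only in the powers $z^{-1}$ and $z^{-2}$. Write $\mathcal G\iota=\sum_{k\ge1}Y_kz^{-k}$. Then $Y_{12n}=-M^\dagger J_nM$. From $\mathcal L\mathcal G\iota=\iota$ we get
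\[
\mathcal L\sum_{k\ge1}Y_{12+k}z^{-k}=-DY_{12}.
\]
Applying $\mathcal G$ gives $Y_{12(n+1)}=-Y_{12n}DY_{12}$, that is, $J_{n+1}=J_nKJ$.

It remains to show that each $J_n$ is closed. We check this in characteristic zero, on rapidly decreasing fields, with the skew-adjoint $D^{-1}$. Put $\theta_i=S^{-1}\delta_iS$, so that $\delta_iL^c=S(\delta_iy-\nabla\theta_i)$. Integration by parts and the relation $\delta_1\theta_2-\delta_2\theta_1=-[\theta_1,\theta_2]$ give
\[
\int(\delta_1L^c|\mathcal G^c\delta_2L^c)=\int(\delta_1y|D^{-1}\delta_2y)+\int(D\theta_1|\theta_2)-d\vartheta(\delta_1,\delta_2),
\]
where $\vartheta$ is the one-form $\int(z\Lambda+y|S^{-1}\delta S)$. The first term is the pull-back of a constant form. The second is the left-invariant form of the Kac-Moody cocycle. The third is exact. So every coefficient in $z$ is closed.\fin

\head{Proof of Theorem 1(b) and of its analogue in Theorem 2.} The Killing form is nondegenerate over $\F$, so every derivation of $\g$ is inner. For $0\neq c\in\ca_j$ we thus have $(\ad c)^p=\ad c'$ with $c'\in\ca_{pj}$. We have $c'\ne0$ because $\ad c$ is not nilpotent. Put $f=cz^j$ and $f'=c'z^{pj}$.

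The operator $(\partial_f+\ad B_f)^p-\partial_f^p$ is a Lie algebra derivation which is linear over the differential polynomials. So it equals $\ad W$ for some $W$ polynomial in $z$. In (\ref{dress}), $\ad f$ commutes with $\partial_f+\ad y_f$. Hence
\[
T^{-1}(\partial_f^p+\ad W)T=(\ad f)^p+(\partial_f+\ad y_f)^p=\partial_f^p+\ad f'+O(z^{-1}).
\]
It follows that $W=T(f')+O(z^{-1})$. Since $W$ is a polynomial, $W=B_{f'}$. Now $\partial_f^p+\ad W$ commutes with $\mathcal L$, so
\[
\partial_f^p\phi=[L,B_{f'}]=\partial_{f'}\phi .
\]
Both derivations commute with $D$, so they are equal. The identity passes to $w$ because the Miura substitution is injective. For $D_4^{(3)}$ we have $c_j'=\gamma c_{pj}$ with $\gamma\in\F_p^\times$. The case $j=1$ reads $\gamma X_p\equiv(U_p,V_p)^T$.\fin

To count integrals we need a constant background at which the Fourier modes have distinct spectral parameters. For $a\in\F^\times$ put
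\[
\Delta_a(\mu,\phi)=a^{-\dim\ca}\det\big(a-\ad(z\Lambda+\phi)\big),\qquad\mu=z^N .
\]
By the grading, this is a polynomial in $a^2$, $\mu$ and $\phi$. It is homogeneous of weight $\ell N$ when $a$ has weight $1$, and it is Weyl invariant. By (H), its coefficient of $\mu^\ell$ is a nonzero constant. Also
\begin{equation}\label{prod}
\Delta_a(0,\phi)=\prod_\beta\big(a-\beta(\phi)\big),
\end{equation}
where $\beta$ runs over the $\ell N$ nonzero weights of $\h$ in $\g$, counted with multiplicity.

We assume that $p>\ell$, and that $p>5$ in type $A_{2\ell}^{(2)}$. We also assume that modulo $p$ these weights remain nonzero and distinct, and that non-proportional ones remain non-proportional. This excludes finitely many primes. For $D_4^{(3)}$ it excludes no $p\ge5$. There the weights are the roots of $G_2$, and the determinant of two non-proportional roots is $\pm1$, $\pm2$ or $\pm3$.

\head{Lemma 4:} \emph{Each $\Delta_a$ is squarefree in $\F[\mu,\phi]$. If $a\ne\pm b$, then $\Delta_a$ and $\Delta_b$ are coprime.}

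\head{Proof.} Regard $a$ as a constant. The top-weight part of $\Delta_a$ contains $\mu^\ell$ and does not vanish at $\mu=0$. So a nonconstant factor $\Phi$ of $\Delta_a$ has weight $dN$ with $d\ge1$, and $\Phi(0,\phi)$ is a multiple of a product of exactly $dN$ of the linear factors in (\ref{prod}).

Suppose that $\Phi$ also divides $\Delta_b$. Each of these linear factors then satisfies $\beta/a=\beta'/b$ for some weight $\beta'$. If the weights form a reduced root system, this forces $a=\pm b$. The remaining type is $A_{2\ell}^{(2)}$, with the root system $BC_\ell$. There we may have $a=\pm2b$ or $b=\pm2a$, but not both, since $p>5$. Say $a=\pm2b$. Then only the weights $\pm2\varepsilon_i$, which are simple, occur in $\Phi(0,\phi)$. This gives $dN\le2\ell$, whereas $N=4\ell+2$.

Now suppose that $\Delta_a$ has repeated irreducible factors, and let $\Phi$ be their product, each taken once. Then $\Phi(0,\phi)^2$ divides (\ref{prod}). All multiplicities are at most $3$, so only multiple weights occur in $\Phi(0,\phi)$, each exactly once. They form a union of Weyl orbits, since $\Phi$ is Weyl invariant up to a scalar. In untwisted types there are no multiple weights. In twisted types the possible sizes of this union are
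\[
\begin{array}{c|ccccc}
\text{type}&D_{\ell+1}^{(2)}&A_{2\ell-1}^{(2)}&A_{2\ell}^{(2)}&E_6^{(2)}&D_4^{(3)}\\ \hline
\text{size}&2\ell&2\ell(\ell-1)&2\ell,\ 2\ell(\ell-1),\ 2\ell^2&24&6\\
N&2\ell+2&4\ell-2&4\ell+2&18&12
\end{array}
\]
None of them is a positive multiple of $N$, which is a contradiction.\fin

\head{Proof of Theorem 1(c) and of the rest of Theorem 2.} The Miura map $\h\otimes\F[\Gamma]\to\F[\Gamma]^\ell$ is Poisson. At a constant $\phi$ its differential is block diagonal in the Fourier modes. The determinant of each block is a polynomial in $\phi$ whose top-degree part is the Jacobian of the basic invariants. So the map is generically \'etale, and it suffices to prove the assertions for $\phi$. There the bracket is given by $D$ and has rank $\ell(q-1)$. The functions $H_f=\int\rho_f$ are in involution by (\ref{cons}), which holds over $R$.

Put $m=\ell(q-1)/2$. We must find $\ell+m$ independent functions among the $H_f$. Let $a$ run over representatives of $(\Gamma\setminus0)/\pm$. By Lemma 4 the product of the $\Delta_a$ is squarefree. Its irreducible factors have degree in $\mu$ between $1$ and $\ell<p$, so it is separable in $\mu$. Choose $\bar\phi\in\h$ such that $\beta(\bar\phi)\ne0$ for all nonzero weights $\beta$, and such that the roots $\mu_1,\dots,\mu_m$ of this product are distinct and nonzero.

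Let $a_i$ be the mode with $\Delta_{a_i}(\mu_i,\bar\phi)=0$. By (\ref{prod}), $a_i$ is not an eigenvalue of $\ad\bar\phi$. Put $A(z)=z\Lambda+\bar\phi$, and choose $z_i$ and $E_i\ne0$ with
\[
z_i^N=\mu_i,\qquad[A(z_i),E_i]=a_iE_i .
\]
By Lemma 2, $l_i=(E_i|\hat\phi(a_i))$ is a nonzero linear function of the Fourier coefficients. It vanishes at $\bar\phi$.

Call a polynomial $B(z)$ admissible if $[z^k]B\in\g_k$ for all $k$ and $[A,B]=0$. Every $\bar B_f$ is admissible by (\ref{flow}). Conversely, every admissible $B$ is some $\bar B_f$. Indeed, its leading coefficient lies in some $\ca_j$, with $j>0$ because $\ca_0=0$. We subtract the corresponding $\bar B_f$ and use induction on the degree.

We use two families of admissible polynomials. The first is $z^{nN}A(z)$ for $1\le n\le m$. Let $H^{(n)}$ be the corresponding Hamiltonians. These polynomials vanish at $z=0$, so $dH^{(n)}=0$ at $\bar\phi$ by (\ref{grad}). Lemma 2 gives
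\begin{equation}\label{vdm}
\{l_i,H^{(n)}\}=a_i\mu_i^n\,l_i+O(2),
\end{equation}
where $O(k)$ denotes terms of degree at least $k$ in $\phi-\bar\phi$.

For the second family, consider all polynomial solutions of $[A,B]=0$. They form a saturated submodule of $\g[z]$. Its rank is $\dim\ca$, because $T$ conjugates $A$ to $z\Lambda+y$. The values of the solutions at $z=0$ therefore fill the centralizer of $\bar\phi$, which also has dimension $\dim\ca$ and contains $\h$. The submodule is graded by the power of $z$ minus the degree in $\g$, taken modulo $N$. So there are $\ell$ admissible polynomials whose values at $z=0$ form a basis of $\h$. Let $\tilde H^{(1)},\dots,\tilde H^{(\ell)}$ be their Hamiltonians.

Differentiate the functions $\tilde H^{(k)}$ and $H^{(n)}$ along $\ell+m$ constant vector fields. These are the $\ell$ shifts of the zero mode of $\phi$ and the $m$ fields $\{l_i,\cdot\}$. By (\ref{grad}) and (\ref{vdm}) the resulting matrix is
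\[
\begin{pmatrix}C+O(1)&O(1)\\O(1)&\big(a_i\mu_i^nl_i\big)_{n,i}+O(2)\end{pmatrix},
\]
with $C$ constant and invertible. The part of degree $m$ of its determinant is
\[
\det C\,\prod_ia_i\mu_il_i\,\prod_{i<k}(\mu_k-\mu_i)\ne0 .
\]
So these $\ell+m=\ell(q+1)/2$ functions have generically independent differentials. They are linear combinations of the homogeneous Hamiltonians, so the same number of those are independent. This is the largest number possible for functions in involution on a space of dimension $\ell q$ with a bracket of rank $\ell(q-1)$. For $\ell=2$ it equals $q+1$.\fin

By the last count, the differential of any rational function on $\F[\Gamma]^2$ which commutes with all $\int\rho_j$ lies in the span of their differentials. So the integrals, together with $p$-th powers, generate the whole field of such functions. The first case of Theorem 1(b) can be read off from (\ref{UV}), which reduces modulo $5$ to $U_t=U_5$, $V_t=V_5$. We make no claim for the primes $2$ and $3$, and we have not determined the smallest set of exceptional primes in Theorem 2.

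\end{document}
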